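\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\EL}{\operatorname{EL}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\den}{\operatorname{den}}
\newcommand{\len}{\operatorname{len}}
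\newcommand{\des}{\operatorname{des}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Integral coinvariants of the symplectic Steinberg module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a Dedekind domain with class number $h$. Br\"uck and Himes showed that the $\Sp_{2n}(R)$-coinvariants of the symplectic Steinberg module have rank at least $(h-1)^n$. We determine these coinvariants, torsion included, for every ring of $S$-integers with infinitely many units in a global field of any characteristic: they are free abelian of rank exactly $(h-1)^n$. We also determine the coinvariants of principal congruence subgroups of prime level, with no assumption on $h$. For number rings, this computes the top-degree integral cohomology up to Farrell cohomology. For general Dedekind domains, we prove a stronger lower bound, which shows that equality can fail for all $n$.
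\end{abstract}

\maketitle

\section{Introduction}

Fix a Dedekind domain $R$ with fraction field $K$, class group $\cl(R)$ and class number $h$. The group $\Sp_{2n}(R)$ acts on the building $\T$ of non-zero isotropic subspaces of $K^{2n}$, and hence on the \emph{symplectic Steinberg module} $\St=\tilde H_{n-1}(\T;\Z)$. If $R$ is a number ring, then $\Sp_{2n}(R)$ is a virtual duality group with dualizing module $\St$, by Borel--Serre \cite{BS}. The coinvariants of $\St$ therefore govern the cohomology in the virtual cohomological dimension $\nu_n$.

For Euclidean number rings, $\St$ is a cyclic module by Gunnells \cite{Gu} and T\'oth \cite{To}. Br\"uck--Santos Rego--Sroka \cite{BSS} deduced that $H^{\nu_n}(\Sp_{2n}(R);\Q)=0$, and Gentili \cite{Ge} recently completed the analogous result for all Chevalley groups. For arbitrary class number, Br\"uck--Himes \cite[Theorems 1.1 and 1.2]{BH} proved that $H_0(\Sp_{2n}(R);\St)$ has rank at least $(h-1)^n$, so that
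\[
\dim H^{\nu_n}(\Sp_{2n}(R);\Q)\geq (h-1)^n
\]
for number rings. This is the symplectic counterpart of a theorem of Church--Farb--Putman \cite[Theorem D]{CFP}. Miller--Pal--Patzt \cite{MPaP} extended it to other cohomological degrees.

We show that the bound is attained, and that this remains true with integral and finite coefficients. Write $\hat H^*$ for Farrell cohomology, a torsion group that accounts for the finite subgroups.

\begin{theorem}\label{thm_cohomology}
Let $R$ be the ring of integers of a number field that is neither $\Q$ nor imaginary quadratic. For all $n\geq1$, there is an exact sequence
\[
0\to \Z^{(h-1)^n}\to H^{\nu_n}(\Sp_{2n}(R);\Z)\to \hat H^{\nu_n}(\Sp_{2n}(R);\Z)\to 0 .
\]
Moreover, $H^{\nu_n}(\Sp_{2n}(R);\Bbbk)\cong \Bbbk^{(h-1)^n}$ for every commutative ring $\Bbbk$ in which the orders of the finite subgroups of $\Sp_{2n}(R)$ are invertible.
\end{theorem}

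\subsection{Proof sketch for Theorem \ref{thm_cohomology}}

Theorem \ref{thm_cohomology} is a consequence of our main result, which computes the coinvariants themselves. By a \emph{ring of $S$-integers}, we mean the ring $\mathcal O_{K,S}$, where $K$ is a number field or a global function field and $S$ is a finite non-empty set of places containing the archimedean ones. It has infinitely many units exactly when $|S|\geq2$. Let $\tilde\Z[\cl(R)]$ be the augmentation ideal of the group ring of $\cl(R)$.

\begin{theorem}\label{thm_main}
Let $R$ be a ring of $S$-integers with $|S|\geq 2$, or a Dedekind domain of stable rank one. Then for all $n\geq1$,
\[
H_0(\Sp_{2n}(R);\St)\cong \tilde\Z[\cl(R)]^{\otimes n}.
\]
In particular, this group is free abelian of rank $(h-1)^n$.
\end{theorem}

The isomorphism is induced by the map $\psi$ of \cite{BH}, which records the ideal classes of the subspaces in a flag. It is surjective by \cite[Proposition 3.1]{BH}. We construct a left inverse.

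Two opposite chambers $X$ and $W$ of $\T$ determine an apartment class $[X,W]$. They also determine ideals $\fd_1,\dots,\fd_n$, which measure how far they are from being opposite over $R$. We call the pair \emph{generic} if $X$ consists of free summands and consecutive ideals $\fd_k$ are coprime. We first show, for any Dedekind domain, that $\St$ is generated by cycles $s=\sum_W s(W)\,W$ that have an expansion
\[
s=\sum_W s(W)\,[X(W),W]
\]
in generic pairs. We then show that the image of a generic $[X,W]$ in the coinvariants depends only on $\psi(W)$. The left inverse sends $\psi(W)$ to this image.

For the second step, we use the $n$ copies of $\SL_2$ given by the simple roots. They allow us to vary $\fd_k$ in its ray class modulo $\fd_{k-1}\fd_{k+1}$, and these variations connect any two tuples with the same ideal classes. The only deep input is the description of elementary subgroups of $\SL_2(R)$ by Vaserstein \cite{Va} and Liehl \cite{Li}. No automorphic forms are used.

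\subsection{Congruence subgroups}

Let $\fl$ be a maximal ideal and $\Gamma(\fl)$ the kernel of $\Sp_{2n}(R)\to\Sp_{2n}(R/\fl)$. For $\SL_n(\Z)$, Lee--Szczarba \cite{LS} conjectured that the Steinberg coinvariants at prime level agree with the top homology of the quotient of the building. Miller--Patzt--Putman \cite{MPP} showed that this holds only for primes up to $5$. In the symplectic case, Pal \cite[Theorem 1.5]{Pa} computed the coinvariants when $R$ is Euclidean and $R^\times\to(R/\fl)^\times$ is onto. See \cite{CS,Sc} for related results. With infinitely many units, neither of Pal's assumptions is needed.

For a signed permutation $w\in S^B_n$, let $\len(w)$ be its Coxeter length and $\des(w)$ its number of right descents.

\begin{theorem}\label{thm_level}
Let $R$ be a ring of $S$-integers with $|S|\geq2$ and let $\fl$ be a maximal ideal. If $R$ is a totally imaginary number ring, assume that $\fl\neq 2R$. Then for all $n\geq 1$, the natural map
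\[
H_0(\Gamma(\fl);\St)\to \tilde H_{n-1}(\Gamma(\fl)\backslash\T;\Z)
\]
is an isomorphism. If $q=|R/\fl|$ and $c=h\cdot|\operatorname{coker}(R^\times\to(R/\fl)^\times)|$, both groups are free abelian of rank
\[
\sum_{w\in S^B_n} q^{\len(w)}\,c^{\des(w)}\,(c-1)^{n-\des(w)} .
\]
\end{theorem}

If $R$ is a number ring and $\Gamma(\fl)$ is torsion-free, this group is $H^{\nu_n}(\Gamma(\fl);\Z)$.

\subsection{Other Dedekind domains}

Theorem \ref{thm_main} does not extend to all Dedekind domains, for any $n$. This follows from a refinement of \cite[Theorem 1.2]{BH}. Let $r_n(R)$ be the rank of $H_0(\Sp_{2n}(R);\St)$.

\begin{theorem}\label{thm_lower}
Let $R$ be a Dedekind domain with $2\leq h<\infty$. Then for all $n\geq1$, we have $r_n(R)\geq (h-1)^{n-1}\,r_1(R)$.
\end{theorem}

It follows that $r_n(R)>(h-1)^n$ for all $n$ for almost all imaginary quadratic number rings. The same holds for a non-arithmetic Dedekind domain with infinitely many units (Example \ref{ex_strict}).

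\subsection{Relation to earlier methods}

The map $\psi$ goes back to \cite{CFP} for $\SL_n$. That paper also brought the Vaserstein--Liehl theorem into the subject, in its treatment of class number one. Expanding a symplectic apartment along a line is Gunnells' idea \cite{Gu}. Lemma \ref{lem_semilocal} is the semilocal version of his theorem, proved by a height induction in the manner of Maazen \cite{Ma}. Our manipulations of denominators are modelled on Mennicke symbols \cite{BMS}. The decomposition of the homology of $\Gamma(\fl)\backslash\T$ that we use is an instance of the formula for inflated complexes in \cite{BWW}. The proof of Theorem \ref{thm_lower} plays a product against a restriction map, as in \cite{MPaP}.

\subsection{Outline}

Section \ref{sec_basics} collects facts about ideals, $\SL_2$ and buildings. In Section \ref{sec_generic}, we establish the two properties of generic pairs described above. Section \ref{sec_proofs} derives the theorems from them, and Section \ref{sec_open} lists what remains open.

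\section{Basics}\label{sec_basics}

From now on, $R$ is a Dedekind domain that is not a field. Ideals are non-zero and integral unless called fractional. Primes are maximal ideals, and $R_\fp$ is the localization at $\fp$. We fix a \emph{level} $\fl$, which is either $R$ or a prime, and put $\Gamma=\Gamma(\fl)$. A bar denotes reduction modulo $\fl$. For Theorem \ref{thm_main}, only the case $\fl=R$ is needed. In that case $\Gamma=\Sp_{2n}(R)$ and all conditions on reductions are void.

\subsection{Ray classes and denominators}

For an ideal $J$, let
\[
K_J=\{t\in K\mid t\in JR_\fp\text{ for all primes }\fp\mid J\}.
\]
In particular, $K_R=K$. For ideals $\fa,\fb$ prime to $J$, write $\fa\sim_J\fb$ if $\fb=\lambda\fa$ with $\lambda\in 1+K_J$. In this case $\lambda-1\in J\fa^{-1}$. The equivalence classes are the \emph{ray classes modulo $J$}. Those modulo $\fl$ form a group $\cl_\fl$, written additively, which equals $\cl(R)$ if $\fl=R$.

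\begin{lemma}\label{lem_ray}
Let $\fd,\fd'$ be prime to $JJ'$ with $\fd\sim_{J+J'}\fd'$, and let $\fn$ be an ideal. There is an ideal $\fd''$ prime to $\fn JJ'$ with $\fd\sim_J\fd''\sim_{J'}\fd'$. In particular, every ray class contains ideals prime to $\fn$.
\end{lemma}
\begin{proof}
Write $\fd'=\lambda\fd$ with $\lambda\in1+K_{J+J'}$. By the Chinese remainder theorem, there is a non-zero $\mu\in\fd^{-1}$ with $\mu-1\in K_J$ and $\mu-\lambda\in K_{J'}$ that generates $\fd^{-1}$ at the primes dividing $\fn$ but not $JJ'$. Take $\fd''=\mu\fd$.
\end{proof}

The \emph{denominator} of $t\in K$ is the ideal $\den(t)=(R+Rt)^{-1}$. It depends only on the class of $t$ in $K/R=\bigoplus_\fp K/R_\fp$. Every ideal is a denominator, and a class with denominator prime to $J$ has a lift in $K_J$. We let $\SL_2(K)$ act on $K\cup\{\infty\}$ by M\"obius transformations. If $g=\mat abcd\in\SL_2(R)$ and $gt\neq\infty$, then $R(at+b)+R(ct+d)=R+Rt$. Hence
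\begin{equation}\label{eq_den}
\den(gt)=(ct+d)\den(t).
\end{equation}

\subsection{Elementary matrices}

For ideals $I_1,I_2$, let $\SL(I_1,I_2)$ be the group of all $\mat abcd\in\SL_2(R)$ with $b\in I_1$, $c\in I_2$ and $a\equiv d\equiv1$ modulo $I_1I_2$. Let $\EL(I_1,I_2)$ be its subgroup generated by $\mat1{I_1}01$ and $\mat10{I_2}1$. We will use the following hypothesis on $R$ and $\fl$.
\begin{itemize}
\item[(V)] There is an ideal $\fm$ such that $\EL(\fl J,\fl)=\SL(\fl J,\fl)$ for all ideals $J$ prime to $\fm$.
\end{itemize}
By transposing, (V) also gives $\EL(\fl,\fl J)=\SL(\fl,\fl J)$ for these $J$.

\begin{theorem}\label{thm_VL}
Let $R$ be a ring of $S$-integers with $|S|\geq2$.
\begin{enumerate}
\item \textup{(Vaserstein \cite{Va}, Liehl \cite{Li}.)} The group $\EL(I_1,I_2)$ is normal in $\SL(I_1,I_2)$, with quotient isomorphic to $\operatorname{SK}_1(R,I_1I_2)$.
\item \textup{(Bass--Milnor--Serre \cite[Theorem 3.6, Corollary 4.3]{BMS}.)} The group $\operatorname{SK}_1(R,I)$ is trivial unless $R$ is a totally imaginary number ring. In that case, its order divides the number $m$ of roots of unity in $K$. A prime number $p$ divides this order only if
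\[
\frac{\ord_\fp(I)}{\ord_\fp(p)}-\frac1{p-1}\geq1\quad\text{for all }\fp\mid p.
\]
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem_V}
Hypothesis \textup{(V)} holds in the situation of Theorem \ref{thm_main} with $\fl=R$, and in the situation of Theorem \ref{thm_level}.
\end{lemma}
\begin{proof}
For rings of $S$-integers, take $\fm=mR$ in the totally imaginary case and $\fm=R$ otherwise. In the first case, let $I=\fl^2J$ with $J$ prime to $\fm$. The inequality of Theorem \ref{thm_VL} for some $p\mid m$ forces $\fl=pR$. This is excluded for $p=2$. It is impossible for odd $p$, because such $p$ ramify in $K$.

Now let $R$ have stable rank one and $\fl=\fm=R$. Let $(a,c)$ be the first column of an element of $\SL(R,J)$. Adding a multiple of $c$ makes $a$ a unit, still congruent to $1$ modulo $J$. Further row operations from $\EL(R,J)$ lead to $(a,1-a)$, then $(1,1-a)$, then $(1,0)$. The resulting matrix is elementary.
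\end{proof}

For $J$ prime to $\fl$, let $\mathcal E(J)$ be the group generated by the unipotent matrices
\begin{equation}\label{eq_generators}
\begin{pmatrix}1&0\\c&1\end{pmatrix},\qquad
\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad
\begin{pmatrix}1-b&b\\-b&1+b\end{pmatrix},\qquad c\in\fl,\ b\in\fl J .
\end{equation}
The third is the conjugate of the second by $\mat1011$. If $t\in K_{\fl J}$ and $g\in\mathcal E(J)$, then $gt\in K_{\fl J}$, except that $gt=\infty$ is possible when $\fl J=R$.

\begin{lemma}\label{lem_cusps}
Assume \textup{(V)} and let $J$ be prime to $\fl\fm$. If $t,t'\in K_{\fl J}$ and $\den(t)\sim_{\fl J}\den(t')$, then $t'\in\mathcal E(J)\,t$.
\end{lemma}
\begin{proof}
Write $\fd=\den(t)$ and $\den(t')=\lambda\fd$ with $\lambda\in1+K_{\fl J}$. We have $\fd+\fl\fd t=R$, and likewise for $t'$. So there are $p,p'\in\fd$ and $q,q'\in\fl\fd$ with $p-qt=\lambda(p'-q't')=1$. The matrix
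\[
g=\begin{pmatrix}p'&\lambda t'\\q'&\lambda\end{pmatrix}\begin{pmatrix}p&t\\q&1\end{pmatrix}^{-1}
=\begin{pmatrix}p'-\lambda t'q&\lambda t'p-p't\\q'-\lambda q&\lambda p-q't\end{pmatrix}
\]
sends $t$ to $t'$. It lies in $\SL_2(R)$, since $t,\lambda,\lambda t'\in\fd^{-1}$. Its lower left entry is in $\fl$, its upper right entry is in $\fl J$, and its lower right entry $d$ is congruent to $1$ modulo $\fl J$. Multiplying $g$ on the left by the third matrix in \eqref{eq_generators} with $b=1-d$ gives an element of $\SL(\fl J,\fl)$. By (V), this element lies in $\mathcal E(J)$.
\end{proof}

\subsection{Symplectic buildings}

Let $\Lambda=R^{2n}$, with symplectic form $\omega$ and symplectic basis $e_1,\dots,e_n,f_1,\dots,f_n$, where $\omega(e_i,f_i)=1$. For a subspace $V\subseteq K^{2n}$, write $V_R=V\cap\Lambda$ and $V_\fp=V\cap R_\fp^{2n}$.

A \emph{chamber} of $\T$ is a maximal isotropic flag $W=(W_1\subset\dots\subset W_n)$. We put $W_0=0$. An element of $\St$ is a finite sum $s=\sum_Ws(W)\,W$ whose coefficients add up to zero around each face of codimension one. Chambers $X,W$ are \emph{opposite} if $\omega$ pairs $X_k$ and $W_k$ perfectly for all $k$. They then lie in a unique apartment, whose \emph{frame} consists of the lines $X_k\cap W_{k-1}^\perp$ and $W_k\cap X_{k-1}^\perp$. We write $[X,W]$ for its fundamental class, normalized so that $W$ has coefficient $1$. The only chamber of this apartment opposite $X$ is $W$. By the Solomon--Tits theorem \cite[Theorem 4.73]{AB}, the classes $[X,W]$ with $X$ fixed form a basis of $\St$.

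For a line $L$, let $\partial_Ls\in\St(L^\perp/L)$ be obtained from $s$ by keeping the chambers with $W_1=L$ and dividing by $L$. Here $\St(0)=\Z$.

\begin{lemma}\label{lem_line}
For every line $L_0$, the map $(\partial_L)\colon\St\to\bigoplus_{L\not\perp L_0}\St(L^\perp/L)$ is an isomorphism. Its inverse sends an apartment class of $L^\perp/L\cong(L_0+L)^\perp$ to a class of the apartment obtained by adding $L_0$ and $L$ to the frame.
\end{lemma}
\begin{proof}
Choose a chamber $X$ with $X_1=L_0$. A cycle is determined by its coefficients on the chambers opposite $X$, and these start with lines $L\not\perp L_0$. So the map is injective. In the enlarged frame, $L$ is the only line not orthogonal to $L_0$. This gives the remaining assertions.
\end{proof}

\begin{lemma}\label{lem_adapted}
Let $s\in\St$. For each $W$ with $s(W)\neq0$, let $X(W)$ be a chamber opposite $W$. Suppose that for all $k$, the subspace $X(W)_k$ depends only on $W_1,\dots,W_{k-1}$. Then $s=\sum_Ws(W)\,[X(W),W]$.
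\end{lemma}
\begin{proof}
All $X(W)$ start with the same line $L_0$. By Lemma \ref{lem_line}, it suffices to compare both sides after applying $\partial_L$ for $L\not\perp L_0$. We have $\partial_L[X(W),W]=0$ unless $W_1=L$. If $W_1=L$, it equals $[X',W']$, where $W'_{k-1}=W_k/L$ and $X'_{k-1}$ is the image of $X(W)_k\cap L^\perp$. The chambers $X'$ satisfy the hypothesis for $\partial_Ls$, so we conclude by induction on $n$.
\end{proof}

For a finite set $\Pi$ of primes, let $R_\Pi=\bigcap_{\fp\in\Pi}R_\fp$, with $R_\emptyset=K$. This is a principal ideal domain. An apartment is \emph{$\Pi$-integral} if its frame is spanned by a symplectic basis of $R_\Pi^{2n}$.

\begin{lemma}\label{lem_semilocal}
The $\Pi$-integral apartment classes generate $\St$.
\end{lemma}
\begin{proof}
For $0\neq b\in R_\Pi$, let $|b|$ be its number of prime factors, counted with multiplicity. For every $a\in R_\Pi$, there is $t\in R_\Pi$ with $a+tb=0$ or $|a+tb|<|b|$. Indeed, if $b\nmid a$, the Chinese remainder theorem lets us make $a+tb$ a generator of $(a,b)$. The \emph{height} of a line $L\not\perp e_1$ is $|\omega(e_1,v)|$, where $v$ generates $L\cap R_\Pi^{2n}$.

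Let $0\neq s\in\St$. By Lemma \ref{lem_line}, there are lines $L\not\perp e_1$ with $\partial_Ls\neq0$. Choose one of maximal height, with generator $v$. By induction on $n$, the cycle $\partial_Ls$ is a sum of $\Pi$-integral apartment classes. Lift the symplectic basis of each of them to $v^\perp\cap R_\Pi^{2n}$. By adding multiples of $v$, arrange that each lift is orthogonal to $e_1$ or has smaller height than $L$. Complete $v$ and these lifts to a symplectic basis by one further vector, and treat this vector in the same way.

Subtracting the resulting apartment classes from $s$, with suitable signs, makes $\partial_Ls$ zero. For the other lines $L'\not\perp e_1$, it changes $\partial_{L'}s$ only if $L'$ has smaller height than $L$. Repeating this, we reach $s=0$ after finitely many steps.
\end{proof}

\subsection{Root elements}\label{sec_roots}

Let $E$ and $F$ be the chambers with $E_k=\langle e_1,\dots,e_k\rangle$ and $F_k=\langle f_1,\dots,f_k\rangle$, and put $\Sigma=[E,F]$. Let $U$ be the unipotent radical of the stabilizer of $E$. The group $U(K)$ acts simply transitively on the chambers opposite $E$.

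Define $\rho_i\colon\SL_2\to\Sp_{2n}$ as follows. For $i<n$, it is the standard action on $\langle e_i,e_{i+1}\rangle$ together with the dual action on $\langle f_i,f_{i+1}\rangle$. For $i=n$, it is the standard action on $\langle e_n,f_n\rangle$. Put $x_i(t)=\rho_i\mat1t01$ and $y_i(t)=\rho_i\mat10t1$. Explicitly,
\begin{equation}\label{eq_root}
\begin{aligned}
x_i(t)v&=v+t\,\omega(v,f_{i+1})\,e_i+t\,\omega(v,e_i)\,f_{i+1}\qquad(i<n),\\
x_n(t)v&=v+t\,\omega(e_n,v)\,e_n .
\end{aligned}
\end{equation}
The element $x_j(t)$ commutes with $x_i(t')$ if $|i-j|\neq1$, and with $y_i(t')$ if $i\neq j$.

The wall of the $i$-th simple reflection cuts the standard apartment into two halves. Let $\beta$ be the part of the chain $\Sigma$ supported on the half that contains $F$. It is fixed by $\rho_i(g)$ for lower triangular $g$, that is, for $g$ fixing $0$. So $\beta_i(g0)=\rho_i(g)\beta$ defines an $\SL_2(K)$-equivariant map $\beta_i$ from $K\cup\{\infty\}$ to chains. The element $\rho_i\mat01{-1}0$ exchanges the two halves and negates $\Sigma$. Hence $\Sigma=\beta_i(0)-\beta_i(\infty)$. It follows that all differences $\beta_i(p)-\beta_i(p')$ lie in $\St$, and that
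\begin{equation}\label{eq_half}
x_i(t)\Sigma=\beta_i(t)-\beta_i(\infty).
\end{equation}

\section{Generic apartment classes}\label{sec_generic}

\subsection{The complex $Y$ and the map $\psi$}

Let $V$ be a non-zero isotropic subspace and $\bar V$ the reduction of $V_R$. We define its \emph{class} $[V]\in\cl_\fl$. If $\fl$ is prime, fix once and for all a generator of the top exterior power of each isotropic subspace of $\bar\Lambda$. Write $\det V_R=\fa\xi$, where $\fa$ is a fractional ideal prime to $\fl$ and $\xi$ reduces to the fixed generator of $\det\bar V$. Then $[V]$ is the ray class of $\fa$. For $\fl=R$, this is the Steinitz class of $V_R$.

Put $\psi(V)=(\dim V,\bar V,[V])$. This defines a $\Gamma$-invariant simplicial map $\psi\colon\T\to Y$, where $Y$ is the following complex. If $\fl=R$, it is the join of $n$ copies of the set $\cl(R)$, as in \cite{BH}. Then $\tilde H_{n-1}(Y)=\tilde\Z[\cl(R)]^{\otimes n}$. If $\fl$ is prime, a simplex of $Y$ is an isotropic flag in $\bar\Lambda$ with an element of $\cl_\fl$ attached to each member.

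\begin{lemma}\label{lem_orbits}
Two isotropic flags with the same image under $\psi$ lie in the same $\Gamma$-orbit.
\end{lemma}
\begin{proof}
For a flag $V_1\subset\dots\subset V_r$, there is an orthogonal decomposition
\[
\Lambda=(P_1\oplus P_1^*)\perp\dots\perp(P_r\oplus P_r^*)\perp\Lambda_0
\]
with $(V_j)_R=P_1\oplus\dots\oplus P_j$ and $P_j^*$ isotropic. Projective modules are classified by rank and Steinitz class, and symplectic modules by rank \cite[Chapter I, Corollary 3.5]{MH}. So some $g\in\Sp_{2n}(R)$ maps the first flag to the second. This settles the case $\fl=R$.

If $\fl$ is prime, $\bar g$ stabilizes the reduced flag. As the classes agree, its determinant on each $\bar V_j$ is the reduction of a unit of $R$. Reduction is surjective for the groups $\SL(P_j)$, for $\Sp(\Lambda_0)$ and for the unipotent radical of the stabilizer of the flag. Hence $\bar g=\bar g'$ for some $g'\in\Sp_{2n}(R)$ stabilizing the first flag. Then $gg'^{-1}\in\Gamma$ is as required.
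\end{proof}

\begin{lemma}\label{lem_recolour}
Let $\Pi$ be a finite set of primes, containing $\fl$ if $\fl$ is prime. Let $\mathcal V$ be a finite set of vertices of $\T$, and let $a\colon\mathcal V\to\cl_\fl$ be any function. There is $g\in\Sp_{2n}(R_\Pi)$ with $\bar g=1$ and $[gV]=a(V)$ for all $V\in\mathcal V$.
\end{lemma}
\begin{proof}
Let $V_0\in\mathcal V\cup\{0\}$ and $b\in\cl_\fl$. Choose $v\in(V_0^\perp)_R$ that is not orthogonal to any $V\in\mathcal V$ with $V\not\subseteq V_0$. The transvection $g\colon w\mapsto w+t\,\omega(v,w)v$ fixes all $V\subseteq V_0$.

For each other $V\in\mathcal V$, write $\det V_R=\fa\xi$ as above. Then $g\xi=\xi+t\eta$, where $\eta$ is independent of $t$. It is non-zero because $v\notin V^\perp$ and $V\subseteq V^\perp$. Choose $t\in K_\fl$ whose denominator lies in the class $b$ and is prime to $\Pi$, to all these $\fa$, and to the finitely many primes at which some $\eta$ is not a primitive integral vector. At primes not dividing $\den(t)$, the element $g$ preserves the lattice. At the others, $t^{-1}g\xi$ is primitive. So $\det(gV)_R=\den(t)\,\fa\,g\xi$ and $[gV]=[V]+b$.

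Combining this with the case $V_0=0$, we can add any given element to the classes of the $V\subseteq V_0$ and keep all other classes. Now correct the classes one at a time, in order of decreasing dimension.
\end{proof}

Lemmas \ref{lem_orbits} and \ref{lem_recolour} identify $Y$ with $\Gamma\backslash\T$.

For opposite chambers $X,W$, let $\fd_k=\fd(X_k,W_k)$ be the ideal generated by the determinants $\det(\omega(v_i,w_j))_{i,j\leq k}$ with $v_i\in(X_k)_R$ and $w_j\in(W_k)_R$. Throughout, we set $\fd_0=\fd_{n+1}=R$.

\begin{definition}
A tuple of ideals $(\fd_1,\dots,\fd_n)$ is \emph{admissible} if each $\fd_k$ is prime to $\fl\fd_{k+1}$. A pair $(X,W)$ of opposite chambers is \emph{generic} if all $(X_k)_R$ are free and the tuple of ideals $\fd(X_k,W_k)$ is admissible.
\end{definition}

From now on, $\Pi$ is the set of primes that divide $\fl$ or whose residue field has at most $2n^2$ elements. This set is finite: a prime with residue field of size $q$ contains $r^q-r$ for all $r\in R$, and some such element is non-zero. The rest of this section proves the following two statements.

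\begin{proposition}\label{prop_expansion}
Every $\Pi$-integral apartment class $s$ can be written as
\[
s=\sum_Ws(W)\,[X(W),W]
\]
with all pairs $(X(W),W)$ generic. One can arrange that $\psi(X(W))$ depends only on the reductions of $s$ and $W$.
\end{proposition}

\begin{proposition}\label{prop_rigidity}
Assume \textup{(V)}. For generic pairs $(X,W)$, the image of $[X,W]$ in the coinvariants $\St_\Gamma$ depends only on $\psi(X)$ and $\psi(W)$.
\end{proposition}

\subsection{Proof of Proposition \ref{prop_expansion}}

We will need to avoid subspaces of codimension two at all large primes at once.

\begin{lemma}\label{lem_avoid}
Let $M$ be a finitely generated projective $R$-module, and let $N_1,\dots,N_r$ be summands of corank at least two. Let $\Pi'$ be a finite set of primes such that $|R/\fp|>r$ for $\fp\notin\Pi'$. Then there is $v\in M$ with $v\notin N_j+\fp M$ for all $j$ and all $\fp\notin\Pi'$. In addition, one can prescribe $v$ modulo each $\fp\in\Pi'$ and require it to avoid finitely many given proper subspaces of $M\otimes K$.
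\end{lemma}
\begin{proof}
Call $v$ \emph{good at $\fp$} if it lies in no $N_j+\fp M$. Good residues exist for $\fp\notin\Pi'$, as $|R/\fp|>r$. Since ideals are infinite, no coset of $\fa M$ is covered by finitely many proper subspaces.

Choose $v_0$ with the prescribed residues, outside the given subspaces and all $KN_j$. It fails to be good only at a finite set $\Pi_1$ of primes outside $\Pi'$. Choose $v_1$ with the prescribed residues, good at $\Pi_1$, and outside all $KN_j+Kv_0$. Let $\Pi_2$ be the finite set of primes outside $\Pi'\cup\Pi_1$ at which $v_0,v_1$ become dependent in some $M/(N_j+\fp M)$.

Take $v=(1-t)v_0+tv_1$, with $t\equiv1$ at $\Pi_1$ and $t\equiv0$ at $\Pi_2$. It is good at $\Pi_1\cup\Pi_2$ by construction, and at the other primes outside $\Pi'$ by independence. For all but finitely many such $t$, it avoids the given subspaces.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_expansion}]
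In this proof, $W_j$ always denotes a $j$-dimensional vertex of the apartment. By Lemma \ref{lem_adapted}, it suffices to construct, by induction on $k$ and for each flag $W_1\subset\dots\subset W_{k-1}$, a $k$-dimensional isotropic subspace $X_k\supset X_{k-1}$ with $(X_k)_R$ free, such that for every $W_k\supset W_{k-1}$:
\begin{itemize}
\item[$(\mathrm a_k)$] The ideal $\fd_k=\fd(X_k,W_k)$ is non-zero and prime to $\Pi$ and to $\fd_{k-1}$.
\end{itemize}
We carry along a second condition. Given $X_{k-1}$, let $M=(X_{k-1}^\perp)_R/(X_{k-1})_R$. This is a symplectic module of rank $2m$, where $m=n-k+1$. For a prime $\fp$, choose bases $v_1,\dots,v_{k-1}$ of $(X_{k-1})_\fp$ and $w_1,\dots,w_k$ of $(W_k)_\fp$. Then $v_k\mapsto\det(\omega(v_i,w_j))$ is a linear form $\lambda_{W_k}$ on $M_\fp$, well defined up to a unit. If $v\in M$ is non-zero modulo every prime and $X_k=X_{k-1}+Kv$, then $(X_k)_R$ is free and $\lambda_{W_k}(v)$ generates $\fd_kR_\fp$. The second condition concerns the forms of the next step:
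\begin{itemize}
\item[$(\mathrm b_k)$] If $k<n$ and $\fp\mid\fd_k$, then $\lambda_{W_{k+1}}$ is non-zero modulo $\fp$ for all $W_{k+1}\supset W_k$.
\end{itemize}

Suppose that $X_{k-1}$ has been constructed, and let $V=(X_{k-1}+W_{k-1})^\perp$. It projects isomorphically onto both $M\otimes K$ and $W_{k-1}^\perp/W_{k-1}$. We can write $W_k=W_{k-1}\oplus L$ and $W_{k+1}=W_{k-1}\oplus P$ with $L,P\subseteq V$. There are $2m$ such lines $L$ and $2m(m-1)$ such planes $P$. If $\fp\nmid\fd_{k-1}$, then
\[
R_\fp^{2n}=\big((X_{k-1})_\fp\oplus(W_{k-1})_\fp\big)\perp V_\fp .
\]
So at such $\fp$, both projections respect the lattices. Up to a unit, $\lambda_{W_k}=\omega(-,w)$ there, where $w$ generates $L_\fp$.

Let $\Pi'$ consist of $\Pi$ and the primes dividing $\fd_{k-1}$. For each $\fp\in\Pi'$, choose a residue in $M/\fp M$ on which none of the $2m$ forms $\lambda_{W_k}$ vanishes. For $\fp\in\Pi$, this is possible because the apartment is $\Pi$-integral, so that the forms are independent modulo $\fp$. For $\fp\mid\fd_{k-1}$, it is possible because the forms are non-zero by $(\mathrm b_{k-1})$ and $|R/\fp|>2m$.

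Apply Lemma \ref{lem_avoid} with these residues, avoiding the hyperplanes $V\cap L^\perp$. If $k<n$, let the $N_j$ be the $2m^2$ summands of $M$ given by the subspaces $L$ and $V\cap P^\perp$. If $k=n$, take the single summand $0$. The resulting $v$ is non-zero modulo every prime, and $X_k=X_{k-1}+Kv$ satisfies $(\mathrm a_k)$.

To check $(\mathrm b_k)$, let $\fp\mid\fd_k$, so that $\fp\notin\Pi'$. Choose a basis $w,w'$ of $P_\fp$ with $w\in L$. For $y\in V_\fp\cap v^\perp$, we have, up to a unit,
\[
\lambda_{W_{k+1}}(y)=\omega(v,w)\omega(y,w')-\omega(v,w')\omega(y,w)\equiv-\omega(v,w')\,\omega(y,w)\pmod\fp .
\]
Modulo $\fp$, the vector $v$ is orthogonal to $w$ but not to $P$, so $\omega(v,w')\not\equiv0$. It is also not proportional to $w$, so $\omega(-,w)$ does not vanish on $v^\perp$. This proves $(\mathrm b_k)$.

Finally, if $\fl$ is prime, choose the residue of $v$ modulo $\fl$ by a fixed rule involving only the reductions of $s$ and $W_1,\dots,W_{k-1}$. The successive residues determine $\bar X_k$ and the reduction of a generator of $\det(X_k)_R$. Hence they determine $\psi(X_k)$.
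\end{proof}

\subsection{Proof of Proposition \ref{prop_rigidity}, Step 1: Coordinates}

We assume (V) for the rest of this section. Call $z\in(K/R)^n$ \emph{admissible} if its tuple of denominators $\fd_i=\den(z_i)$ is. For a prime $\fp$, the set $I_\fp=\{i : \fp\mid\fd_i\}$ then contains no two consecutive indices. We say that $u\in U(K)$ \emph{represents} $z$ if
\begin{equation}\label{eq_represent}
u\in U(R_\fp)\prod_{i\in I_\fp}x_i(z_i)\quad\text{for all }\fp,\qquad\text{and}\qquad\bar u=1 .
\end{equation}
The factors in the product commute, so the coset does not depend on the lifts of the $z_i$ to $K$.

Every admissible $z$ has a representative of the form $x_1(z_1)\cdots x_n(z_n)$. To see this, choose each lift $z_j$ in $K_\fl$, with large valuation at the primes dividing $\fd_{j-1}\fd_{j+1}$. Given $\fp$, move the factors with $j\notin I_\fp$ to the left. This conjugates each of them by a product of factors with index in $I_\fp$. If $j$ has no neighbour in $I_\fp$, the factor is unchanged. Otherwise $z_j$ has large valuation at $\fp$, so the conjugate still lies in $U(R_\fp)$.

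Two representatives of $z$ differ by left multiplication by an element of $\Gamma$. We may therefore define $\phi(z)\in\St_\Gamma$ as the image of $u\Sigma=[E,uF]$ for any representative $u$.

\begin{lemma}\label{lem_normal}
Let $(E,W)$ be generic with $\bar W=\bar F$. Then $W=uF$, where $u$ represents an admissible $z$ with $\den(z_k)=\fd(E_k,W_k)$ for all $k$.
\end{lemma}
\begin{proof}
Let $u\in U(K)$ be the element with $uF=W$. Fix $\fp$ and let $I$ be the set of $k$ with $\fp\mid\fd(E_k,W_k)$. For $k\notin I$, including $k=0$, the lattice $H_k=(E_k)_\fp\oplus(W_k)_\fp$ is unimodular.

Let $k<k'$ be successive indices outside $I$. For $k<j\leq k'$, let $e_j'\in e_j+E_k$ be the orthogonal projection of $e_j$ to $H_k^\perp$. Let the $f_j'$ be the dual basis of $(W_{k'})_\fp\cap H_k^\perp$. If $n\in I$, project $e_n$ to $H_{n-1}^\perp$ and complete it to a symplectic basis $e_n',f_n'$ of that lattice. The map $e_j\mapsto e'_j$, $f_j\mapsto f'_j$ is an element $v\in U(R_\fp)$ with $vF_k=W_k$ for all $k\notin I$.

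Now $v^{-1}u\in U(K)$ stabilizes $F_k$ for all $k\notin I$. As $I$ has no consecutive elements, $v^{-1}u=\prod_{i\in I}x_i(z_{i,\fp})$ for some $z_{i,\fp}\in K$. By \eqref{eq_root}, $x_j(t)$ stabilizes $F_i$ for $j\neq i$, and $\fd(E_i,x_i(t)F_i)=\den(t)$. Hence $\den(z_{i,\fp})$ and $\fd(E_i,W_i)$ agree at $\fp$. Put $z_{i,\fp}=0$ for $i\notin I$, and let $z_i\in K/R$ have components $z_{i,\fp}$. Then \eqref{eq_represent} holds, where $\bar u=1$ follows from $\bar u\bar F=\bar F$.
\end{proof}

\subsection{Proof of Proposition \ref{prop_rigidity}, Step 2: Changing one coordinate}

For admissible $z$, put $J_i=\fd_{i-1}\fd_{i+1}$ if $i<n$, and $J_n=\fd_{n-1}^2$.

\begin{lemma}\label{lem_moves}
Let $t\in K_{\fl J_i}$ be a lift of $z_i$. Suppose that
\begin{enumerate}
\item $g\in\mathcal E(J_i)$, or
\item $i=n$ and $g=\mat{1-cr}{cr^2}{-c}{1+cr}$ with $c\in\fl$ and $r\in\fd_{n-1}$.
\end{enumerate}
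If $gt\neq\infty$, then replacing $z_i$ by $gt$ gives an admissible tuple with the same value of $\phi$.
\end{lemma}
\begin{proof}
In both cases $gt\in K_{\fl J_i}$, so the new tuple is admissible. Let $u=\prod_{j\neq i}x_j(z_j)$ represent the tuple obtained from $z$ by replacing $z_i$ with $0$. It commutes with all $y_i(c)$. From \eqref{eq_root} and \eqref{eq_represent}, we get, prime by prime,
\begin{equation}\label{eq_columns}
\fd_{i-1}\,ue_i\subseteq\Lambda\qquad\text{and, for }i<n,\qquad\fd_{i+1}\,uf_{i+1}\subseteq\Lambda .
\end{equation}
Conjugating $x_i(b)$ by $u$ replaces $e_i$ and $f_{i+1}$ in \eqref{eq_root} by their images under $u$. Hence $ux_i(b)u^{-1}\in U(R_\fp)$ whenever $b\in J_iR_\fp$. This has two consequences.

First, for every $t'\in K_{\fl J_i}$, the element $ux_i(t')$ represents the tuple with $i$-th entry $t'$. Condition \eqref{eq_represent} is clear at primes dividing $\den(t')$, and at all other primes we have $t'\in J_iR_\fp$. By \eqref{eq_half}, the value of $\phi$ on this tuple is the image of $u(\beta_i(t')-\beta_i(\infty))$.

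Second, $\gamma=u\rho_i(g)u^{-1}$ lies in $\Gamma$ if $g$ is one of the generators \eqref{eq_generators} of $\mathcal E(J_i)$. For the third type, use that $y_i(1)$ commutes with $u$ and normalizes $\Gamma$. The same holds for $g$ as in (2). There, $\rho_n(g)$ is the transvection $v\mapsto v+c\,\omega(w,v)w$ with $w=re_n+f_n$, and $uw=r\,ue_n+f_n$ lies in $\Lambda$ by \eqref{eq_columns}.

Each of these matrices $g$ has a fixed point $p_0\in K\cup\{\infty\}$. So for every $p\in K\cup\{\infty\}$, the cycle
\[
u\big(\beta_i(gp)-\beta_i(p)\big)=(\gamma-1)\,u\big(\beta_i(p)-\beta_i(p_0)\big)
\]
vanishes in $\St_\Gamma$. By telescoping, the left side also vanishes for products of such matrices.
\end{proof}

\begin{lemma}\label{lem_rayclasses}
The value $\phi(z)$ depends only on $(\fd_1,\dots,\fd_n)$. It does not change if one $\fd_i$ is varied in its ray class modulo $\fl\fd_{i-1}\fd_{i+1}$.
\end{lemma}
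\begin{proof}
Let $z,z'$ differ only in the $i$-th entry, with $\den(z_i)=\den(z_i')$. If $J_i$ is prime to $\fm$, then $\phi(z)=\phi(z')$ by Lemmas \ref{lem_cusps} and \ref{lem_moves}. We reduce the general case to this one.

Let $j$ be a neighbour of $i$ and let $t\in K_{\fl J_j}$ lift $z_j$. Choose $c\in\fl$ with $ct+1\neq0$ such that, for each prime $\fp\mid\fm$, we have $c\equiv1$ modulo $\fp$ if $\fp\mid\fd_j$ and $c\equiv0$ otherwise. By \eqref{eq_den}, the denominator of $\mat10c1t$ is $(ct+1)\fd_j$, which is prime to $\fm$. The tuples $z$ and $z'$ have the same $z_j$ and $J_j$. So Lemma \ref{lem_moves} allows this replacement in both. Doing it for each neighbour of $i$ makes $J_i$ prime to $\fm$. This proves the first assertion.

Now fix all $\fd_j$ with $j\neq i$, write $J=J_i$, and view $\phi$ as a function of $\fd=\fd_i$. We lower the modulus in three stages.

\emph{Modulo $\fl^2J$.} Let $\fd\sim_{\fl^2J}\fd'$. Choose non-zero $c,c'$ prime to $\fd\fd'$ with $\fl=(c,c')$. Lemma \ref{lem_ray} gives $\fd''$ prime to $\fd\fd'$ with $\fd\sim_{c\fl J}\fd''\sim_{c'\fl J}\fd'$. Then $\fd''=(1+ct)\fd$ for some $t\in\fl J\fd^{-1}$. As $\fd''$ is prime to $\fd$, we have $\den(t)=\fd$. So $\phi(\fd)=\phi(\fd'')$ by Lemma \ref{lem_moves} applied to $\mat10c1$. Likewise, $\phi(\fd')=\phi(\fd'')$.

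\emph{Modulo $\fl J$.} We may assume $\fl\neq R$. The third matrix in \eqref{eq_generators} multiplies the denominator of $t\in K_{\fl J}$ by $1+b-bt$. This is congruent to $1+b$ modulo $K_{\fl^2J}$, and $b\in\fl J$ is arbitrary. So we reach every ray class modulo $\fl^2J$ inside the given one modulo $\fl J$.

\emph{Modulo $\fl\fd_{n-1}$, for $i=n$.} We may assume $\fd_{n-1}\neq R$. In Lemma \ref{lem_moves}(2), take $c\equiv1$ modulo $\fd_{n-1}$. The denominator is multiplied by $1+cr-ct$. This is congruent to $1$ modulo $K_\fl$ and to $1+r$ modulo $K_{J_n}$, and $r\in\fd_{n-1}$ is arbitrary. So we reach every ray class modulo $\fl J_n$ inside the given one modulo $\fl\fd_{n-1}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop_rigidity}, Step 3: Connecting admissible tuples}

\begin{lemma}\label{lem_connect}
Let $f$ be a function on admissible $n$-tuples of ideals that does not change if one $\fd_i$ is varied in its ray class modulo $\fl\fd_{i-1}\fd_{i+1}$. Then $f$ depends only on the classes of the $\fd_i$ in $\cl_\fl$.
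\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=1$ being the hypothesis. Let $n\geq2$ and fix a class $\kappa\in\cl_\fl$.

\emph{Claim: for fixed $\fd_2,\dots,\fd_n$, the value of $f$ is the same for all $\fd_1\in\kappa$ prime to $\fd_2$.}

The allowed variations of $\fd_3$ do not involve $\fd_1$. So we may assume that $J=\fd_3$ is prime to $\fm$; for $n=2$, we have $J=R$. Put $\fb=\fd_2$, and choose $\fc$ prime to $\fl\fm J$ such that $\fa=\fb\fc$ lies in $\kappa$. Let $M=\fa^{-1}\oplus\fb^{-1}$, and consider the set of unimodular vectors
\[
\mathcal P=\{(\alpha,\beta)\in M\mid \alpha\fa+\beta\fb=R,\ \alpha\in1+K_\fl,\ \beta\in1+K_{\fl J}\}.
\]
Each ideal $\fd_1$ in the claim has the form $\alpha\fa$ with $(\alpha,1)\in\mathcal P$. Define
\[
\tilde f(\alpha,\beta)=f(\alpha\fa,\beta\fb,\fd_3,\dots,\fd_n)\quad\text{for }(\alpha,\beta)\in\mathcal P\text{ with }\alpha\beta\neq0 .
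\]
If $\alpha=0$, then $\fl=\beta\fb=R$, and $\tilde f(\alpha',\beta)$ is the same for all non-zero $\alpha'\in\fa^{-1}$. We take this common value as $\tilde f(0,\beta)$. The case $\beta=0$, where $\fl J=\alpha\fa=R$, is treated in the same way.

Let $H\leq\SL(M)$ be generated by $\mat1{\fl\fc^{-1}}01$ and $\mat10{\fl J\fc}1$. It preserves $\mathcal P$. The first generators vary $\alpha\fa$ in its ray class modulo $\fl\cdot\beta\fb$. The second vary $\beta\fb$ in its ray class modulo $\fl J\cdot\alpha\fa$. Hence $\tilde f$ is $H$-invariant, and it remains to show that $H$ is transitive on $\mathcal P$.

Put $\fn=\fl^2J\fc$. The group $H$ is transitive on the image of $\mathcal P$ in $M/\fn M$. Indeed, by the Chinese remainder theorem, we may work separately modulo $\fl^2$, $J$ and $\fc$. Modulo $\fl^2$, the generators translate $\alpha$ and $\beta$ by arbitrary elements of $\fl/\fl^2$. Modulo $J$, we have $\beta\equiv1$ and can translate $\alpha$ arbitrarily. Modulo $\fc$, the generators give all elementary matrices over the Artinian ring $R/\fc$, and these generate $\SL_2(R/\fc)$.

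So let $v,v'\in\mathcal P$ be congruent modulo $\fn M$. Both have complements isomorphic to $\det M$, so $gv=v'$ for some $g\in\SL(M)$. Modulo $\fn$, the element $g$ fixes $v$ and is therefore a transvection along $v$. This lifts to a transvection of $M$ along $v$. Correcting $g$ by it, we may assume that $g$ is trivial on $M/\fn M$. As $\operatorname{End}(M)=\mat R{\fc^{-1}}{\fc}R$, this implies $g\in\SL(\fl,\fl J\fc)$. By (V), this group equals $\EL(\fl,\fl J\fc)$, which is contained in $H$. The claim follows.

Let $f_\kappa(\fd_2,\dots,\fd_n)$ be the value in the claim. We check that $f_\kappa$ satisfies the hypothesis for $n-1$. Only variations of $\fd_2$ need an argument. If $\fd_2\sim_{\fl\fd_3}\fd_2'$, choose coprime ideals $\fa,\fa'\in\kappa$ that are prime to $\fd_2\fd_2'$. Lemma \ref{lem_ray} gives $\fd''$ with $\fd_2\sim_{\fl\fa\fd_3}\fd''\sim_{\fl\fa'\fd_3}\fd_2'$. Then
\[
f(\fa,\fd_2,\dots)=f(\fa,\fd'',\dots)=f(\fa',\fd'',\dots)=f(\fa',\fd_2',\dots).
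\]
The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_rigidity}]
Let $(X,W)$ and $(X',W')$ be generic pairs with the same images under $\psi$. By Lemma \ref{lem_orbits}, we may assume that $X'=X$, and we have $W'=\gamma W$ with $\gamma\in\Gamma$. Since $\Gamma$ is normal in $\Sp_{2n}(R)$, we may translate both pairs by an element of that group. As $X$ consists of free summands, we can arrange $X=E$. As $\bar W$ is opposite $\bar E$ and $U(R)\to U(R/\fl)$ is onto, we can also arrange $\bar W'=\bar W=\bar F$.

The congruence $\gamma\equiv1$ modulo $\fl$ gives $\fd(E_k,W_k)\sim_\fl\fd(E_k,W'_k)$ for all $k$. By Lemma \ref{lem_normal}, the two images in $\St_\Gamma$ are values of $\phi$ on tuples with these denominators. They agree by Lemmas \ref{lem_rayclasses} and \ref{lem_connect}.
\end{proof}

\section{Proofs of the main theorems}\label{sec_proofs}

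Write $\psi_*\colon\St_\Gamma\to\tilde H_{n-1}(Y)\subseteq C_{n-1}(Y)$ for the map induced by $\psi$.

\begin{proof}[Proof of Theorem \ref{thm_main}]
Take $\fl=R$. Hypothesis (V) holds by Lemma \ref{lem_V}. All generic pairs $(X,W)$ have the same $\psi(X)$. So by Proposition \ref{prop_rigidity}, there is a homomorphism $\theta\colon C_{n-1}(Y)\to\St_\Gamma$ with $\theta(\psi(W))=[X,W]$ for all generic pairs. For a $\Pi$-integral apartment class $s$, Proposition \ref{prop_expansion} gives
\[
\theta(\psi_*(s))=\sum_Ws(W)\,[X(W),W]=s\quad\text{in }\St_\Gamma .
\]
These classes generate $\St_\Gamma$ by Lemma \ref{lem_semilocal}, so $\psi_*$ is injective. By \cite[Proposition 3.1]{BH}, its image is $\tilde H_{n-1}(Y)=\tilde\Z[\cl(R)]^{\otimes n}$ for every Dedekind domain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_cohomology}]
The field $K$ has at least two archimedean places, so Theorem \ref{thm_main} applies to $\Gamma=\Sp_{2n}(R)$. By \cite{BS}, this is a virtual duality group with dualizing module $\St$. There is no orientation twist, because $\Sp_{2n}(K\otimes\mathbb R)$ is connected. Hence for every $\Gamma$-module $M$, there is an exact sequence \cite[Section X.3]{Br}
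\[
\hat H^{\nu_n-1}(\Gamma;M)\to H_0(\Gamma;\St\otimes M)\to H^{\nu_n}(\Gamma;M)\to\hat H^{\nu_n}(\Gamma;M)\to0 .
\]
Farrell cohomology is torsion, and has $p$-torsion only if $\Gamma$ does. For $M=\Z$, the first map is zero, since its target is torsion-free. For $M=\Bbbk$, the outer terms vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_level}]
Hypothesis (V) holds by Lemma \ref{lem_V}. Let $\bar\T$ be the building of $\bar\Lambda$ and $\overline{\St}$ its Steinberg module. A \emph{colouring} is a function $\delta$ from the vertices of $\bar\T$ to $\cl_\fl$. It defines a simplicial map $\delta_*\colon\bar\T\to Y$.

Let $\bar s\in\overline{\St}$ be an apartment class. Lifting a symplectic basis and applying Lemma \ref{lem_recolour}, we find a $\Pi$-integral apartment class $s$ with $\psi_*(s)=\delta_*(\bar s)$. By Propositions \ref{prop_expansion} and \ref{prop_rigidity}, its image in $\St_\Gamma$ has the form
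\begin{equation}\label{eq_Phi}
\Phi_\delta(\bar s)=\sum_C\varphi(\bar s,C,\delta|_C),
\end{equation}
where $C$ runs over the chambers of $\bar s$ and each term depends only on the displayed arguments. In particular, it is independent of $s$. The elements $\Phi_\delta(\bar s)$ generate $\St_\Gamma$ by Lemma \ref{lem_semilocal}.

\emph{Claim: $\Phi_\delta$ extends to a homomorphism $\overline{\St}\to\St_\Gamma$.}

Let $s$ be a $\Pi$-integral lift of $\bar s$, with symplectic basis $(v_j)$. Choose $v=\sum a_jv_j$ that reduces to a generator of $\bar E_1$, with each $a_j$ zero or a unit of $R_\Pi$. Each line $L$ of the frame is then orthogonal to $v$, or spans with $v$ a plane that is unimodular over $R_\Pi$. So Lemma \ref{lem_line} writes $s$ as a sum of $\Pi$-integral apartment classes whose frames contain $Kv$ and some $L$. Repeat this inside each $(Kv+L)^\perp$, using the flag $(\bar E_k\cap\bar L^\perp)_{k\geq2}$ in place of $\bar E$. We arrive at $s=\sum_js_j$, where the $s_j$ are $\Pi$-integral apartment classes whose reductions contain $\bar E$.

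Apply Lemma \ref{lem_recolour} to all vertices $V$ of these apartments, with $a(V)=\delta(\bar V)$. This gives $\Phi_\delta(\bar s)=\sum_j\Phi_\delta(\bar s_j)$. Up to sign, the $\bar s_j$ belong to the Solomon--Tits basis at $\bar E$. So $\Phi_\delta$ agrees with the linear extension of its values on this basis, which proves the claim.

Let $\sigma$ be a finite set of vertices of $\bar\T$ and $a\colon\sigma\to\cl_\fl\setminus\{0\}$ a function. For $\tau\subseteq\sigma$, let $a_\tau$ be the colouring that equals $a$ on $\tau$ and $0$ elsewhere. Put
\[
\Phi_{\sigma,a}=\sum_{\tau\subseteq\sigma}(-1)^{|\sigma\setminus\tau|}\,\Phi_{a_\tau}.
\]
By \eqref{eq_Phi} and inclusion--exclusion, the images of these homomorphisms generate $\St_\Gamma$. Also by \eqref{eq_Phi}, $\Phi_{\sigma,a}$ vanishes on an apartment class unless $\sigma$ is a simplex, possibly empty, of that apartment.

For each simplex $\sigma$, choose a chamber $C_\sigma$ with a face opposite $\sigma$. The apartment of a basis element $[C_\sigma,D]$ contains $\sigma$ only if $\sigma\subseteq D$. Therefore $\St_\Gamma$ is generated by the elements
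\begin{equation}\label{eq_gens}
\Phi_{\sigma,a}([C_\sigma,D]),\qquad D\supseteq\sigma\text{ opposite }C_\sigma .
\end{equation}
On the other hand, $C_{n-1}(Y)$ has a basis consisting of the chains
\[
b_{C,\sigma,a}=\sum_{\tau\subseteq\sigma}(-1)^{|\sigma\setminus\tau|}(a_\tau)_*C,
\]
where $C$ is a chamber of $\bar\T$ and $\sigma\subseteq C$. In this basis,
\begin{equation}\label{eq_image}
\psi_*\Phi_{\sigma,a}(\bar s)=\sum_{C\supseteq\sigma}\bar s(C)\,b_{C,\sigma,a}.
\end{equation}
Among the generators \eqref{eq_gens}, the one indexed by $(\sigma,a,D)$ is the only one whose image involves $b_{D,\sigma,a}$. So the images are linearly independent, and $\psi_*$ is injective.

Consider the face map that deletes a vertex of $C$. It kills $b_{C,\sigma,a}$ if the vertex lies in $\sigma$. Otherwise, it gives the corresponding basis element for the face. Hence a chain is a cycle exactly if, for each $(\sigma,a)$, its coefficients on the $b_{C,\sigma,a}$ form a reduced top cycle of the link of $\sigma$. This link is a building, and each of its apartments is the link of $\sigma$ in an apartment of $\bar\T$. So $\psi_*$ is surjective by \eqref{eq_image} and the Solomon--Tits theorem.

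It remains to compute the rank. We have $|\cl_\fl|=c$. Let $I$ be a set of simple reflections of $S^B_n$, and $w_I$ the longest element of $\langle I\rangle$. A simplex with link of type $I$ has $n-|I|$ vertices, and the top homology of its link has rank $q^{\len(w_I)}$. The number of such simplices is $\sum q^{\len(w)}$, summed over the shortest elements of the cosets $w\langle I\rangle$. The product of these two numbers is $\sum q^{\len(w)}$, summed over all $w$ whose right descent set contains $I$. Multiplying by $(c-1)^{n-|I|}$ and summing over $I$ gives the stated formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_lower}]
Take $\fl=R$ and $n\geq2$. Write $A_n=H_0(\Sp_{2n}(R);\St)$, and let $Z_n\subseteq A_n$ be the kernel of $\psi_*$. By \cite[Proposition 3.1]{BH}, the group $Z_n$ has rank $r_n(R)-(h-1)^n$. By Lemma \ref{lem_orbits}, $Z_1$ is generated by the differences of lines $gL-L$ with $g\in\SL_2(R)$.

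Define $\pi\colon A_n\to\Z[\cl(R)^{n-1}]\otimes A_1$ by
\[
\pi(s)=\sum_{W_1\subset\dots\subset W_{n-1}}([W_1],\dots,[W_{n-1}])\otimes\sum_{W_n}s(W)\,(W_n/W_{n-1}).
\]
Here we identify the lattice in $W_{n-1}^\perp/W_{n-1}$ with $R^2$ by any symplectic basis.

Let $s'$ be an apartment class of $\langle e_n,f_n\rangle^\perp$, and let $L\neq gL$ be lines in $\langle e_n,f_n\rangle$ with $g\in\SL_2(R)$. Adding $L$ and $gL$ to the frame of $s'$ gives an apartment class $s$. The element $\rho_n(g)$ matches the chambers of $s$ with $L\subseteq W_n$ with those with $gL\subseteq W_n$, and matched chambers have opposite coefficients. So $s\in Z_n$. For the same reason, the terms of $\pi(s)$ in which $W_{n-1}$ contains $L$ or $gL$ cancel in pairs. The remaining terms give $\pi(s)=\pm\psi_*(s')\otimes(gL-L)$.

Hence $\pi(Z_n)$ contains $\tilde\Z[\cl(R)]^{\otimes(n-1)}\otimes Z_1$. Comparing ranks gives
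\[
r_n(R)-(h-1)^n\geq(h-1)^{n-1}\big(r_1(R)-(h-1)\big).\qedhere
\]
\end{proof}

\begin{example}\label{ex_strict}
If $R$ is an imaginary quadratic number ring, $r_1(R)-(h-1)$ is the dimension of the cuspidal part of $H^2(\SL_2(R);\mathbb C)$. This is non-zero for all but finitely many $R$ \cite{GS}. Also $h\geq2$ for all but finitely many $R$. For these rings, $r_n(R)>(h-1)^n$ for every $n$.

The Dedekind domain $R=\mathbb R[x,y]/(x^2+y^2-1)$ has $h=2$ and $R^\times=\mathbb R^\times$. An element of $\SL_2(R)$ is a loop in $\SL_2(\mathbb R)$, and the winding number is a homomorphism onto $\Z$. An element that stabilizes a line has constant real eigenvalues of the same sign. It is therefore joined to $\pm1$ by a linear homotopy through invertible matrices, and has winding number zero. The long exact homology sequence for the definition of $\St$ identifies $Z_1$ with the quotient of $H_1(\SL_2(R);\Z)$ by the images of the stabilizers of lines. So $Z_1$ has positive rank, and $r_n(R)\geq2>(h-1)^n$ for every $n$.
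\end{example}

\section{Open questions}\label{sec_open}

We have not determined the integral coinvariants for rings of $S$-integers with $|S|=1$, such as non-Euclidean imaginary quadratic number rings. For $n=1$, they already involve the abelianizations of the Bianchi groups. Proposition \ref{prop_expansion} and Lemma \ref{lem_normal} do not use (V). So for every Dedekind domain, $H_0(\Sp_{2n}(R);\St)$ is generated by the symbols $\phi(z)$. What is a complete set of relations among them? In the imaginary quadratic case, is the kernel of $\psi_*$ detected on Levi subgroups built from copies of $\operatorname{GL}_1$, $\operatorname{GL}_2$ and $\SL_2$?

Does Theorem \ref{thm_level} hold for every ideal $\fl$ with $\operatorname{SK}_1(R,\fl)=0$? Its proof uses the Solomon--Tits basis over the field $R/\fl$, and one would need a replacement over Artinian rings.

Finally, is $H_0(\mathcal G(R);\St)$ free of rank $(h-1)^{\operatorname{rank}\mathcal G}$ for every simply connected Chevalley group $\mathcal G$ when $|S|\geq2$? The coordinates $z$ and the moves of Lemma \ref{lem_moves}(1) make sense for any root system. One obstacle lies in Proposition \ref{prop_expansion}. Over every residue field, we used a vertex that is opposite all vertices of its type in an apartment. In a symplectic space, the sum of the vectors of a symplectic basis provides one. We do not know a substitute over small fields in the exceptional types.

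\end{document}
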